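\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,sectsty}
\allsectionsfont{\normalsize}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\hP}{\hat P}
\newcommand{\bD}{\bar D}
\newcommand{\bN}{\bar N}
\newcommand{\beth@}{}
\newcommand{\ethb}{\bar\eth}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$}
\numberwithin{equation}{section}
\newtheorem{tw}{Proposition}
\newtheorem{uw}{Remark}[section]

\begin{document}

\noindent{\bf Radiating vacuum twisting type II metrics and their Kerr limit}
\begin{center}
Claude\\
Autonomous unpublished manuscript
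\end{center}

\begin{abstract}\noindent
Natorf used the Bondi energy to argue that an asymptotically flat, twisting, algebraically special vacuum metric can only end in the Kerr metric. We prove that every such solution which stays bounded, with energy bounded away from zero, converges exponentially to a single Kerr metric. No smallness or symmetry is assumed, and a conserved quantity gives the final mass. We then show that radiating solutions of this kind exist. Every Kerr metric has an infinite-dimensional space of decaying linear perturbations in this class, and each of them is tangent to a family of exact solutions of any prescribed finite differentiability. There are also exact solutions which leave the Kerr metric. Within this class it is therefore a saddle point, and is not Lyapunov stable.
\end{abstract}

\section*{Conventions and notation}
We follow \cite{KR,N}, but call the general time coordinate $t$ and keep $u$ for Bondi time. A comma indicates partial differentiation. The unit sphere $S_2$ has metric $2P_S^{-2}\ud\xi\ud\bar\xi$ with $P_S=1+\frac12|\xi|^2$, area element $\ud A$, polar angle $\vartheta$ and mean value $\av{\cdot}$. We write $\hP=P/P_S$.

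On fields of spin weight $s$ we put $\eth\eta=P_S^{1-s}(P_S^s\eta)_{,\xi}$, and $\ethb$ is the conjugate operator. The operator $\eth$ maps scalars onto fields of weight $1$, and its kernel consists of the constants. The scalars killed by $\eth^2$ are the Minkowski products $\bv\cdot\bn$, where $\bv\in\mathbb C^4$, $\bn=(1,\vec x)$ and $\vec x\in S_2$. Both $\eth^2\ethb^2$ (on scalars) and $\eth^4$ (from weight $-2$ to weight $2$) multiply harmonics of degree $l$ by $\frac14(l-1)l(l+1)(l+2)$.

Sobolev norms on $\mathbb R\times S_2$ are $\|\psi\|_s=\|\Lambda^s\psi\|$, where $\Lambda^2=1-\partial_t^2-\nabla^2$ and $\|\cdot\|$ is the $L^2$ norm. The letter $d$ stands for a sufficiently large absolute integer, which accounts for the fixed number of derivatives lost in the estimates. The usual embedding, interpolation and product inequalities are used without comment.

\section{Introduction}
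This paper determines the late-time behaviour of bounded diverging, twisting, algebraically special vacuum metrics, and constructs radiating examples. The metrics have the form \cite{KR}
\be\label{g}
\begin{aligned}
g&=2\theta^0(\ud r+W\ud\xi+\bar W\ud\bar\xi+H\theta^0)-2P^{-2}(r^2+\Sigma^2)\ud\xi\ud\bar\xi,\\
\theta^0&=\ud t+L\ud\xi+\bar L\ud\bar\xi,\qquad \partial=\partial_\xi-L\partial_t,\\
2i\Sigma&=P^2(\bar\partial L-\partial\bar L),\qquad W=-(r+i\Sigma)L_{,t}+i\partial\Sigma,\\
H&=P^2\,\Re\partial(\bar\partial\ln P-\bar L_{,t})-r(\ln P)_{,t}-\frac{mr+M\Sigma}{r^2+\Sigma^2},
\end{aligned}
\ee
where $P,m,M$ (real) and $L$ (complex) do not depend on $r$. With $V$ real, $V_{,t}=P$ and $I=P^{-1}(\bar\partial^2V)_{,t}$, the vacuum equations read
\be\label{ee}
\begin{gathered}
\partial(m+iM)=3(m+iM)L_{,t},\qquad P^{-3}M=\Im\partial^2\bar\partial^2V,\\
\big(P^{-3}(m+iM)-\partial^2\bar\partial^2V\big)_{,t}=-P|I|^2 .
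\end{gathered}
\ee
We always assume that the solution is \emph{regular}: $\hP>0$ and $m+iM$ are scalars, and $\lambda=P_SL$ is a field of spin weight $1$, defined on the whole sphere for $t$ in an interval. Such metrics are asymptotically flat at future null infinity, $I$ represents the news, and the last of equations \eqref{ee} is the Bondi mass-loss formula \cite{NT}. The form \eqref{g} is preserved by changes $t\mapsto t'(t,\xi,\bar\xi)$ with $t'_{,t}>0$ and by M\"obius maps of $\xi$. The Kerr metric with parameters $(m_0,a)$ is given by
\be\label{kerr}
\hP=1,\qquad m+iM=m_0,\qquad \lambda=ia\,\eth\cos\vartheta ,
\ee
and has twist $\Sigma=-a\cos\vartheta$. We put no restriction on $a$.

\bigskip

For $L=0$ one obtains the Robinson-Trautman (RT) metrics, governed by a parabolic equation. Luk\'acs {\it et al.}\ \cite{LPPS} found a Lyapunov functional for it, and Chru\'sciel \cite{Ch} proved global existence and exponential convergence to the Schwarzschild metric. For nonzero twist, Natorf \cite{N} used the Bondi energy as a Lyapunov functional and examined the solutions without news. He concluded that the Kerr metric is asymptotically stable and attracts the solutions which exist for all times. Monotonicity of the energy does not by itself give compactness of the orbit, a unique limit or a rate, and the existence of solutions was left open in \cite{N}.

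The other related results known to us are perturbative. The algebraically special linear perturbations of the Schwarzschild metric consist of decaying RT modes and growing twisting modes \cite{CN,DR}. Growth also occurs on RT backgrounds \cite{MP}, and second order terms were computed in \cite{BR}. The linear modes of the Kerr metric go back to Wald \cite{W} and Chandrasekhar \cite{C}. Their metric form was recently obtained to third order in $a$ \cite{BMR}. We know of no earlier existence theorem for regular radiating solutions of \eqref{ee} with a rotating limit.

The difficulty is that \eqref{ee} is not parabolic when $L\ne0$, since the fourth order operator contains time derivatives. Our approach is to derive an exact equation for the news and to treat it as a degenerate elliptic equation on null infinity. Its leading part is symmetric with respect to a complex measure, and this gives an estimate which needs no assumption on the twist. The estimate yields convergence (Section \ref{sconv}) and, through a Nash-Moser iteration, existence and instability (Section \ref{sex}). The results are stated as four propositions in the Summary. The use of a Cauchy-Riemann (CR) function as a potential for $m+iM$ is known \cite{ST,HLN}, and so is the description of the congruence by a complex time on null infinity \cite{AKN}.

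\section{An equation for the news}
Introduce the Bondi time $u=V/P_S$, so that $\partial_u=\hP^{-1}\partial_t$, and put
\be
D=\eth-\lambda\partial_t,\quad \ell=-Du,\quad \mu=\hP^{-3}(m+iM),\quad \sigma=D\ell,\quad N=\sigma_{,u}.
\ee
In the coordinates $(u,\xi)$ we have $P=P_S$ and $D=\eth-\ell\partial_u$. Since $P_{S,\xi\xi}=0$, we get $\bar\partial^2V=-\bar\sigma/P_S$ and $P_S^3\partial^2\bar\partial^2V=-D^2\bar\sigma$. Thus \eqref{ee} becomes
\be\label{sys}
D\mu=3\ell_{,u}\mu,\qquad \Im\cM=0,\qquad \cM_{,u}=-|N|^2,\qquad\text{where }\cM=\mu+D^2\bar\sigma .
\ee
A supertranslation $u\mapsto u+\alpha(\xi,\bar\xi)$ changes $\ell$ by $-\eth\alpha$ and $\cM$ by $-\eth^2\ethb^2\alpha$. The Bondi energy of a cut $t=\mathrm{const}$, namely $E=\av{\cM}$, is unaffected, and
\be\label{loss}
\ud E/\ud t=-\av{\hP|N|^2}.
\ee
A boost with unit future timelike velocity $\bv$ is a M\"obius map which divides $\hP$ and $u$ by $\bv\cdot\bn$, and so multiplies $\mu$ by $(\bv\cdot\bn)^3$.

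From $\partial_uD=(D-\ell_{,u})\partial_u$ we obtain $N=(D-\ell_{,u})\ell_{,u}$ and $(D^2\bar\sigma)_{,u}=(D-\ell_{,u})^2\bN$. The mass-loss equation is therefore equivalent to
\be\label{muu}
\mu_{,u}+(D-2\ell_{,u})D\bN=0 .
\ee
Suppose now that $\mu$ has no zeros, and let $w=\mu^{-1/3}$ be a continuous branch. Then
\be\label{w}
Dw=-\ell_{,u}w,\qquad D^2w=-Nw,\qquad 3w_{,u}=w^2D(w^2D\bN).
\ee
The first relation says that $w\partial_u$ commutes with $D$. Applying $w\partial_u$ to $N=-w^{-1}D^2w$ gives $wN_{,u}=-w^{-2}D(w^2Dw_{,u})$, and hence
\[
3N_{,u}+w^{-3}Dw^2Dw^2Dw^2D\bN=0 ,
\]
where each $D$ acts on everything to its right. Put $\nu=\bN/\mu$ and $b=Dw/w$. The second term is $(D+3b)(D+b)(D-b)(D-3b)\nu$, and $Db+b^2=-N$. Expanding this product (the classical symmetric cube of $D^2+N$) we find
\be\label{news}
D^4\nu+3(\bar\mu\bar\nu)_{,u}+10D(ND\nu)+3(D^2N+3N^2)\nu=0 .
\ee
It is essential for what follows that \eqref{news} contains no $D^3\nu$.

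Equations \eqref{w} also contain a conservation law. By the first of them, $w^{-1}DX=\eth(X/w)-(\ell X/w)_{,u}$ for any field $X$. Multiply the third by $w^{-3}$, take $X=w^2D\bN$ and average over the sphere. It follows that
\be\label{A}
\cA=\av{\mu^{2/3}-\tfrac23\,\ell\,\mu^{-1/3}D\bN}_{u=\mathrm{const}}\quad\text{does not depend on }u .
\ee
For RT metrics this is the familiar conservation of area.

\section{Type II metrics without news}\label{snn}
The fixed points were identified in \cite{N} by inspecting the local solutions listed in \cite{KR}. Here is a global proof.

Let $N=0$. Then $\sigma$ and, by \eqref{muu}, $\mu$ are independent of $u$. On one cut write $3\ell_{,u}=\eth k$ with a scalar $k$. Then $\eth(e^{-k}\mu)=0$, so $\mu$ vanishes either identically or nowhere. In the first case $E=\av{\eth^2\bar\sigma}=0$.

In the second case \eqref{w} gives $\eth^2w=0$, so $w=\bv\cdot\bn$ with $\bv\in\mathbb C^4$. The set of values of $w$ is the image of $S_2$ under a real affine map $\mathbb R^3\to\mathbb C$. It is compact and convex, and it misses $0$. Hence some complex multiple of $\bv$ has future timelike real part. For real future timelike $\bv$, Lorentz covariance gives
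\be\label{mom}
\av{(\bv\cdot\bn)^{-3}\,\bn}=\bv/(\bv\cdot\bv)^2 .
\ee
Both sides are holomorphic in the tube where $\Re\bv$ is future timelike, and both are homogeneous of degree $-3$. So \eqref{mom} holds for our $\bv$.

Now $\cM=\mu+\eth^2\bar\sigma$ is real and $\av{\bn\,\eth^2\bar\sigma}=0$, so the vector \eqref{mom} is real. Therefore $\bv$ is a multiple of a real vector, which is timelike because $w$ has no zeros. After normalizing it we have
\be\label{boosted}
\mu=m_0(\bv\cdot\bn)^{-3},\qquad E=m_0v^0,\qquad 0\neq m_0\in\mathbb R,
\ee
with $\bv$ real, unit and future timelike.

A boost makes $\mu=m_0$, and then $\ell_{,u}=0$. Write $\ell=\eth(\alpha_1+i\alpha_2)$ with real $\alpha_1,\alpha_2$. A supertranslation removes $\alpha_1$, and $\Im\cM=0$ becomes $\eth^2\ethb^2\alpha_2=0$. After a rotation, $\alpha_2=a\cos\vartheta+\mathrm{const}$, which is \eqref{kerr}.

\section{Estimates for the news equation}
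In this section $D=\eth-\lambda\partial_t$, where $\lambda$ is any field bounded in $C^d(\mathbb R\times S_2)$. The fields $\eta$ and $\nu$ have spin weight $-2$, and $\phi$ is a scalar.

\subsection{Control of lower derivatives}
Put $\|\eta\|_*=\|\eta\|_1+\|D^2\eta\|+\|\bD^2\eta\|$. We claim that
\be\label{coer}
\|\eta\|_*\le C(\|\eta_{,t}\|+\|D^4\eta\|),\qquad
\|\phi\|_1\le C(\|\phi\|+\|\phi_{,t}\|+\|D^2\phi\|),
\ee
where $C$ depends only on the bound for $\lambda$.

The difference $D^4-\eth^4$ is a third order operator composed with $\partial_t$, so $\|\eth^4\eta\|_{-3}\le C(\|D^4\eta\|+\|\eta_{,t}\|)$. Expand $\eta$ in frequencies $\omega$ and harmonics of degree $l\ge2$. The inequality $l+|\omega|\le C\big(|\omega|+l^4(l+|\omega|)^{-3}\big)$ then gives the bound for $\|\eta\|_1$. The same reasoning with $\|\eth^2\phi\|_{-1}$ gives the bound for $\phi$.

For the remaining terms we argue in the manner of Kohn \cite{K}. Since $D^*+\bD$ has order zero, $\bD^*\bD-D^*D$ has order one. Also $[\Lambda^s,D]$ and $[\Lambda^s,\bD]$ have order $s$. Hence, for $|s|\le1$,
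\be\label{Db}
\|\bD\psi\|_s\le C(\|D\psi\|_s+\|\psi\|_{s+1/2}).
\ee
Integrating by parts and applying \eqref{Db} to $D\psi$, we get for $|s|\le\frac12$
\begin{align*}
\|D\psi\|_s^2&\le C(\|\bD D\psi\|_{s-1/2}+\|D\psi\|_{s-1/2})\|\psi\|_{s+1/2}\\
&\le C(\|D^2\psi\|_{s-1/2}+\|D\psi\|_s)\|\psi\|_{s+1/2}.
\end{align*}
The numbers $x_j=\|D^j\eta\|_{1-j/2}$ thus obey $x_j^2\le Cx_{j-1}(x_j+x_{j+1})$ for $j=1,2,3$. So $x_j\le\epsilon x_{j+1}+C_\epsilon x_{j-1}$ for every $\epsilon>0$, and successive substitution gives $x_1+x_2+x_3\le C(x_0+x_4)$. This bounds $\|D^2\eta\|=x_2$. Finally, \eqref{Db} and the fact that $[D,\bD]$ has order one give $\|\bD^2\eta\|\le C(x_0+x_1+x_2)$. This proves \eqref{coer}.

\subsection{A bilinear identity}
Suppose that near the support of $\eta$ there is a CR function $\tau$, that is $D\tau=0$, with bounded derivatives and with $|\tau_{,t}|$ bounded below. Let $T=\tau_{,t}^{-1}\partial_t$. The commutator $[D,T]$ is a multiple of $\partial_t$ and kills $\tau$, so it vanishes. Moreover $\tau_{,t}DX=\eth(\tau_{,t}X)-(\lambda\tau_{,t}X)_{,t}$. Hence both $D$ and $T$ are antisymmetric for the \emph{bilinear} form $(X,Y)=\int XY\tau_{,t}\,\ud t\,\ud A$. Consequently
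\be\label{zero}
(T^j\eta,D^4\eta)=(T^jD^2\eta,D^2\eta)=0\qquad\text{for odd }j .
\ee
Let $\beta$ be a bounded function such that $\Re\beta$ or $-\Re\beta$ has a positive lower bound. By \eqref{zero} with $j=1$,
\[
\int\eta_{,t}(D^4\eta+\beta\bar\eta_{,t})\,\ud t\,\ud A=\int\beta|\eta_{,t}|^2\,\ud t\,\ud A .
\]
So $\|\eta_{,t}\|$, and then $\|D^4\eta\|$, are bounded by $C\|D^4\eta+\beta\bar\eta_{,t}\|$. With \eqref{coer} this gives
\be\label{main}
\|\eta\|_*\le C\|D^4\eta+\beta\bar\eta_{,t}\| .
\ee
The constant depends only on the bounds for $\lambda$ and $\beta$.

\begin{uw}
On the Kerr background, \eqref{main} reflects the known positivity of the Teukolsky-Starobinsky constant at real frequencies \cite{CT}. The proof above uses neither stationarity nor separation of variables.
\end{uw}

\subsection{Exponential decay}\label{sdec}
Suppose that for $t\ge t_0$ we have $\tau$ and $\beta$ as above. Suppose also that there is a CR function $\zeta$, with bounded derivatives of orders $1$ to $4$, such that $|\Im\zeta|\le B$ and $\Re\zeta\ge ct-\mathrm{const}$ for some $c>0$. Let $\nu$ be bounded in $C^4$ and satisfy
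\be\label{ineq}
|D^4\nu+\beta\bar\nu_{,t}|\le\delta(|\nu|+|D\nu|+|D^2\nu|).
\ee
We claim that $e^{\gamma\zeta}\nu\in L^2$ if $\gamma,\delta>0$ are small enough. How small depends only on $B$, on $\sup|\zeta_{,t}|$ and on the constant in \eqref{main}.

For $0<\rho\le1$ let $h=(e^{-\gamma\zeta}+\rho e^{\gamma\zeta})^{-1}$. Then $Dh=0$, and $h/\bar h-1$ and $h_{,t}/h$ are $O(\gamma)$ uniformly in $\rho$. Let $\chi(t)$ vanish near $t\le t_0$ and equal $1$ for $t\ge t_0+1$. The field $\eta=\chi h\nu$ belongs to $H^4$, and \eqref{ineq} gives
\[
\|D^4\eta+\beta\bar\eta_{,t}\|\le C(\gamma+\delta)\|\eta\|_*+C_1 .
\]
Here $C_1$ comes from the derivatives of $\chi$ and does not depend on $\rho$. By \eqref{main}, $\|\eta\|_*$ is bounded uniformly in $\rho$. The claim follows on letting $\rho\to0$.

\section{Approach to the Kerr metric}\label{sconv}
Consider a regular solution on $t\ge0$ for which, with some $k\ge d$,
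\be\label{B}
\hP,\ \hP^{-1},\ \lambda,\ m+iM\ \text{ are bounded in }C^k([0,\infty)\times S_2),\qquad \inf E>0 .
\ee

\subsection{Limits of time translates}
By \eqref{loss}, $N$ is square integrable. Every sequence of translates $t\mapsto t+t_j$ with $t_j\to\infty$ has a subsequence converging locally in $C^{k-1}$ to a regular solution. Both $N$ and $E$ are computed from the fields \eqref{B} and a few of their derivatives on one cut; for $E$ one normalizes $V$ to vanish on that cut. So the limit has $N=0$ and $E>0$, and it satisfies \eqref{boosted} with $m_0>0$.

This holds for all such sequences. Therefore $\Re\mu$ has a positive lower bound at late times, while $\Im\mu$, $\mu_{,u}$, $N$, $DN$ and $D^2N$ tend to zero uniformly. By \eqref{news}, the field $\nu=\bN/\mu$ satisfies \eqref{ineq} with $\beta=3\bar\mu/\hP$, and $\delta$ is as small as we wish if $t_0$ is large.

\subsection{The CR functions}
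Take the principal root $\mu^{1/3}$. On one late cut solve $\eth\tau=\lambda\hP\mu^{1/3}$, and extend $\tau$ to later times by $\tau_{,t}=\hP\mu^{1/3}$. The first equation \eqref{sys} gives $(D\tau)_{,t}=0$, so $D\tau=0$. Since $\tau_{,t}$ and $\eth\tau=\lambda\tau_{,t}$ are bounded in $C^k$, ellipticity of $\eth$ shows that $\tau$ has bounded derivatives and that $B_0=\sup|\tau-\av\tau|$ is finite.

We do not yet know that $\Im\tau$ is bounded, so we straighten $\tau$ by a conformal map. The real part of $\ud\av\tau/\ud t$ has a positive lower bound, and its imaginary part tends to zero. For $t\ge t_0$ the curve $\av\tau$ is thus a graph $x+iy(x)$ with $|y'|\le\epsilon$, where $\epsilon\to0$ as $t_0\to\infty$. Continue $y$ to the left by a constant and put
\[
\Phi(z)=z+\frac i{\sqrt\pi}\int_{\mathbb R}y(x')e^{-(z-x')^2}\ud x' .
\]
This entire function satisfies $|\Phi(x)-x-iy(x)|\le\epsilon$ for real $x$, and $|\Phi'(z)-1|\le\epsilon e^{(\Im z)^2}$. For small $\epsilon$ it is injective on the strip $|\Im z|<B_0+3$. By Rouch\'e's theorem, each point within $B_0+1$ of $x+iy(x)$ has a preimage within $B_0+2$ of $x$. Therefore $\zeta=\Phi^{-1}(\tau)$ has the properties required in Section \ref{sdec}. The bounds $B=B_0+2$ and $|\zeta_{,t}|\le2|\tau_{,t}|$ do not depend on $t_0$.

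\subsection{Convergence}
Section \ref{sdec} now shows that $N$ decays exponentially in $L^2$. By interpolation with \eqref{B}, its derivatives decay exponentially in the uniform norm, at a possibly smaller rate. The same is then true of $\mu_{,u}$, by \eqref{muu}.

Pass to the coordinates $(u,\xi)$, with $u=\int_0^t\hP\,\ud t$. The ratio $u/t$ is bounded above and below. The derivatives of this change of coordinates and of its inverse grow at most polynomially, and so do those of $\ell$. Exponential decay is therefore preserved, and $\mu$ converges exponentially to a function on $S_2$. This function has the form \eqref{boosted}, and after a boost it equals a constant $m_0>0$. Then
\[
\ell_{,u}=(\eth\mu-\ell\mu_{,u})/(3\mu)
\]
decays exponentially, so $\ell$ converges exponentially as well. The limit is a stationary solution of \eqref{sys}. By Section \ref{snn}, a supertranslation and a rotation bring it to the form \eqref{kerr}.

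In any Bondi frame the second term of \eqref{A} tends to zero as $u\to\infty$, and $\av{(\bv\cdot\bn)^{-2}}=1$. Hence
\be\label{mass}
m_0^2=\cA^3 ,
\ee
where $\cA$ may be evaluated on any cut $u=\mathrm{const}$ on and after which $\mu$ has no zeros.

\section{Radiating metrics near the Kerr metric}\label{sex}
From now on $t=u$. We fix $a$ and $m_0\ne0$; negative $m_0$ will be needed in Section \ref{spast}. For a small complex function $f$ on $[0,\infty)\times S_2$ define
\be\label{ans}
\tau=u+ia\cos\vartheta+f,\qquad \ell=\eth\tau/\tau_{,u},\qquad \mu=m_0\tau_{,u}^3 .
\ee
We rescale $w$ by a constant so that $w=1/\tau_{,u}$ and $T=w\partial_u$. Then $D\tau=0$, and the first equation \eqref{sys} holds identically. The other two hold if
\be\label{F}
\cF(f):=\mu+D^2\bar\sigma-m_0-\int_u^\infty|N|^2\ud u=0 .
\ee
The Kerr metric is $f=0$. We use the spaces $X^j$ with norms $|f|_j=\|e^{\gamma u}f\|_j$, on the half-cylinder or on the whole cylinder, where $\gamma>0$ is small.

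\subsection{Decaying linear perturbations}\label{slin}
At $f=0$ the operator $D$ commutes with $\partial_u$. The variations of $\mu$, $\ell$ and $\sigma$ in a direction $f_*$ are $3m_0f_{*,u}$, $Df_*$ and $D^2f_*$. The linearization of \eqref{F} is
\be\label{lin}
3m_0f_{*,u}+D^2\bD^2\bar f_*=0 .
\ee
Every solution $(\dot\ell,\dot\mu)$ of the linearized system \eqref{sys} which decays exponentially with all derivatives arises in this way, from $f_*=-(3m_0)^{-1}\int_u^\infty\dot\mu\,\ud u$. If $f_*\ne0$, the linearized news $D^2f_{*,u}$ is not zero. Otherwise decay would give $D^2f_*=0$, and then \eqref{lin} would give $f_*=0$.

We show that these solutions form an infinite-dimensional space. Let $\cP\eta=D^4\eta+3m_0\bar\eta_{,u}$. On the Fourier transform of the pair $(\eta,\bar\eta)$ this operator acts, up to the order of the components, as
\[
3im_0\omega+\begin{pmatrix}0&\bD_\omega^4\\ D_\omega^4&0\end{pmatrix},\qquad D_\omega=\eth-i\omega\ell,\quad \bD_\omega=\ethb-i\omega\bar\ell=-D_\omega^* .
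\]
The matrix is self-adjoint and elliptic on $S_2$, and it is invertible at $\omega=0$. The whole operator is thus invertible for all real $\omega$, and the Sobolev norms of its inverse grow at most polynomially. So $\cP$ is bijective on $H^\infty(\mathbb R\times S_2)$.

The operator $\cP$ preserves the class $V_n$ of fields containing only the azimuthal numbers $\pm n$. It commutes with translations of $u$. It also commutes with $\eta(u,\vec x)\mapsto i\eta(-u,\mathsf R\vec x)$, where $\mathsf R$ is a half-turn about an equatorial axis, and this map preserves $V_n$.

Suppose that, for some $n$, every $\eta\in H^\infty\cap V_n$ with $\cP\eta=0$ on $u\ge0$ vanishes on $u\ge0$. By the symmetries, for $G\in V_n$ the field $\cP^{-1}G$ then vanishes outside any slab containing the support of $G$. Take $G_j=\chi(ju)G_0$, where $\chi\in C_c^\infty(0,1)$, $\int\chi=1$, and $G_0\ne0$ is a smooth field on $S_2$ in $V_n$. Let $\eta_j=\cP^{-1}G_j$ and $y_j=\int\eta_j\,\ud u$. The inequalities of Schwarz and Poincar\'e on $[0,1/j]$, together with \eqref{main}, give
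\[
\|y_j\|_{L^2(S_2)}\le j^{-3/2}\|\eta_{j,u}\|\le Cj^{-3/2}\|G_j\|\le Cj^{-2}.
\]
But integration of $\cP\eta_j=G_j$ over $u$ gives $\eth^4y_j=G_0/j$, so the norm of $y_j$ is a nonzero multiple of $j^{-1}$. This is a contradiction.

Each $V_n$ therefore contains a nonzero $H^\infty$ solution of $\cP\eta=0$ on $u\ge0$. By Section \ref{sdec} with $\zeta=\tau$, and by interpolation, it decays exponentially with all derivatives. The function $f_*=(3m_0)^{-1}\int_u^\infty D^2\eta\,\ud u$ satisfies $D^2f_*=\bar\eta$ and solves \eqref{lin}. Different $n\ge0$ give independent solutions.

\subsection{The linearized equation at $f\neq0$}
Our next aim is the following statement. Let $\gamma$ be small, depending on $m_0$ and $a$. For every $K$ there is $\delta>0$ such that, if $f,F\in X^\infty$ and $|f|_d\le\delta$, then $\cF'(f)\dot f=F$ has a solution on the half-cylinder with
\be\label{tame}
|\dot f|_j\le C(|F|_{j+d}+|f|_{j+d}|F|_d),\qquad 0\le j\le K .
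\ee
We extend $f$ and $F$ to the whole cylinder, with support in $u\ge-1$, by an operator bounded in all $X^j$. We solve the equation there and restrict the solution. No boundary condition is then needed.

Write $\dot f=-\phi/w$. For a field $X$ built from $\tau$, with variation $\dot X$, put $X^\sharp=\dot X+\phi X_{,u}$. Then $\tau^\sharp=0$. The operation $\sharp$ commutes with $D$ and $T$, because the commutators are multiples of $\partial_u$ which kill $\tau$. From $u^\sharp=\phi$, $w=Tu$ and $\sigma=-D^2u$ we get $\mu^\sharp=-3\mu\phi_{,u}$ and $\sigma^\sharp=-D^2\phi$. Define $q$ and $J$ by
\be\label{q}
\bar q=(D^2+N)\phi,\qquad J=2\,\Re\int_u^\infty N_{,u}q\,\ud u .
\ee
Then $\dot\sigma=-\bar q$ and $\dot\cM=-3\mu\phi_{,u}-D^2(q-\bN\phi)-\phi\cM_{,u}$. The variation of the integral in \eqref{F} is $Nq+\bN\bar q+J$. Hence
\[
-\cF'(f)\dot f=3\mu\phi_{,u}+(D^2+N)q-2D\bN\,D\phi+(\cM_{,u}+|N|^2-D^2\bN)\phi+J .
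\]

Call a coefficient \emph{small} if it is a smooth function of the point of $S_2$ and of a fixed number of derivatives of $f$, and vanishes with $f$. Its $C^{j+2}$ norm is at most $C|f|_{j+d}$. Examples are $w-1$, $N$ and $\cM_{,u}$. With $G=-w^4F$, the equation to be solved is the case $\kappa=0$ of
\be\label{R}
3m_0T_\kappa\phi+w^4(D^2+N)q+b_1D\phi+b_0\phi+w^4J=G,\qquad T_\kappa=T+\kappa T^5,
\ee
where $b_0,b_1$ are small. The term with $0<\kappa\le1$ is a regularization, chosen to commute with $D$ and to respect \eqref{zero}.

Apply $w^{-2}D^2$ to \eqref{R}, put $\eta=w^2q$, and use \eqref{q} to eliminate $D^2\phi$ and $D^3\phi$. The operator $w^{-2}D^2w^4D^2w^{-2}=(D+2b)^2(D-2b)^2$, with $b=Dw/w$, contains no $D^3$. We therefore obtain
\be\label{S}
\cP_\kappa\eta:=D^4\eta+3m_0\overline{T_\kappa\eta}=w^{-2}D^2(G-w^4J)+Y .
\ee
Here $Y$ is a linear combination, with small coefficients, of
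\[
\eta,\ D\eta,\ D^2\eta,\ \bar\eta,\ D\bar\eta,\ T\bar\eta,\ \kappa T^i\bar\eta,\ \phi,\ D\phi,\ T\phi,\ \kappa T^i\phi\qquad(i\le5).
\]

\subsection{Estimates of time derivatives}
For fields in $X^\infty$ put
\[
[\eta]=|\eta|_1+|D^2\eta|_0+|\bD^2\eta|_0+\kappa|\partial_u^5\eta|_0,\qquad
[\phi]=|\phi|_1+\kappa|\partial_u^5\phi|_0 .
\]
For small $\gamma$, and then for small $\delta$, we have uniformly in $\kappa$
\be\label{three}
[\eta]\le C|\cP_\kappa\eta|_0,\qquad [\phi]\le C(|T_\kappa\phi|_0+|D^2\phi|_0),\qquad |X|_0\le C|TX|_0 .
\ee

To prove the first inequality, take $\gamma=0$ for the moment. By \eqref{zero},
\[
(T_\kappa\eta,\cP_\kappa\eta)=3m_0\int|T_\kappa\eta|^2\tau_{,u}\,\ud u\,\ud A .
\]
Since $\Re\tau_{,u}\ge\frac12$, both $\|T_\kappa\eta\|$ and $\|D^4\eta\|$ are at most $C\|\cP_\kappa\eta\|$. The operator $T_\kappa$ is a small perturbation of $\partial_u+\kappa\partial_u^5$, whose symbol is $i\omega(1+\kappa\omega^4)$. So $\|\eta_{,u}\|+\kappa\|\partial_u^5\eta\|\le C\|T_\kappa\eta\|$, and \eqref{coer} gives the unweighted inequality. Now apply it to $h\eta$, where $h=e^{\gamma\tau}$. We have $Dh=0$, $Th=\gamma h$ and $h/\bar h=1+O(\gamma)$, and $|h|$ is comparable with $e^{\gamma u}$. Therefore $\|\cP_\kappa(h\eta)-h\cP_\kappa\eta\|\le C\gamma[\eta]$, with $C$ independent of $\gamma$, and this error is absorbed.

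Fix such a $\gamma\le\frac1{10}$. On the line $z=i\omega-\gamma$ we have $|z|\ge\gamma$ and $|1+\kappa z^4|\ge c(1+\kappa|z|^4)$. For small $\delta$ this gives the third inequality in \eqref{three}, and also $|\phi|_0+|\phi_{,u}|_0+\kappa|\partial_u^5\phi|_0\le C|T_\kappa\phi|_0$. The second inequality then follows from \eqref{coer} applied to $h\phi$.

Let $\phi\in X^\infty$ solve \eqref{R}, and set
\[
Q_j=[T^j\eta]+[T^j\phi],\qquad Z_j=|G|_{j+2}+|f|_{j+d}|G|_2+\sum_{i<j}|f|_{j-i+d}\,Q_i .
\]
Apply $T^j$ to \eqref{S}, to \eqref{R} and to the first equation \eqref{q}. It commutes with $D$ and $T_\kappa$, so three kinds of terms need attention.

\begin{itemize}
\item[(i)] \emph{Derivatives of coefficients.} If $j-i>0$ factors $T$ fall on a coefficient, the term is bounded by $C|f|_{j-i+d}Q_i$ or, for $G$, by the first two terms of $Z_j$. If none falls on a small coefficient, the term is bounded by $C\delta Q_j$.
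\item[(ii)] \emph{Complex conjugates.} We have $T^j\bar X=\overline{T^jX}+\sum_{i\le j}c_{ji}\overline{T^iX}$. Here $c_{ji}$ vanishes for $w=1$ and contains at most $j-i$ derivatives of $w$; in particular $c_{jj}=(w/\bar w)^j-1$. These corrections obey the bounds in (i).
\item[(iii)] \emph{The integral $J$.} For $i\le2$, \eqref{three} gives $|T^jD^iJ|_0\le C|T^jD^iTJ|_0$. Also $TJ=-2w\,\Re(N_{,u}w^{-2}\eta)$ has small coefficients. These terms too are bounded by $C(\delta Q_j+Z_j)$. This is where the term $|\bD^2\eta|_0$ in $[\eta]$ is used.
\end{itemize}
Products of norms of $f$ are reduced by $|f|_{i+d}|f|_{j+d}\le C|f|_d|f|_{i+j+d}$. The first two inequalities \eqref{three} now yield
\[
[T^j\eta]\le C(\delta Q_j+Z_j),\qquad [T^j\phi]\le C([T^j\eta]+\delta Q_j+Z_j).
\]
Choose $\delta$ so small that $Q_j\le CZ_j$ for all $j\le2K$. Induction on $j$ and interpolation, with $\partial_u=w^{-1}T$, give
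\be\label{time}
Q_j+|\partial_u^j\phi|_0\le C(|G|_{j+2}+|f|_{j+d}|G|_2),\qquad j\le2K,
\ee
uniformly in $\kappa$.

\subsection{Solution of the linearized equation}
Fix $\kappa>0$, and let $\cL_\kappa\phi$ be the left side of \eqref{R} divided by $w^4$. Let $Y^s$ be the space defined by the weight $(1+l+|\omega|^{5/4})^s$ on the harmonic expansion of $e^{\gamma u}\phi$. In this scale $\partial_u$ has order $\frac45$. Up to terms of order less than $4$,
\[
\cL_\kappa\phi=3m_0\kappa w\,\partial_u^5\phi+\eth^2\ethb^2\bar\phi .
\]
For $w=1$ the two terms are orthogonal in the real $L^2$ product, and $w-1$ is small. Commuting with $\partial_u^5$ and $\nabla^2$ and interpolating, we get for $s=4,8,\dots$
\[
\|\phi\|_{Y^{s+4}}\le C_{\kappa,f,s}(\|\cL_\kappa\phi\|_{Y^s}+|\phi|_0)\le C'_{\kappa,f,s}\|\cL_\kappa\phi\|_{Y^s},
\]
where the last step is \eqref{time} with $j=0$.

This estimate is uniform along the path $(xa,xf)$, $0\le x\le1$. At $x=0$ the operator acts on $\Re\phi$ and $\Im\phi$ as a Fourier multiplier, which is invertible because it is bounded below. By the method of continuity, $\cL_\kappa:Y^{s+4}\to Y^s$ is bijective for each of these $s$. So \eqref{R} has a solution $\phi\in X^\infty$.

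It remains to estimate angular derivatives uniformly in $\kappa$. Equation \eqref{R} can be written as
\[
\eth^2\ethb^2\bar\phi=w^{-4}(G-3m_0\kappa T^5\phi)-J+A_1\phi_{,u}+A_2\phi,
\]
where $A_1,A_2$ are real-linear differential operators of order at most $3$. Their coefficients are the Kerr ones plus small ones. Take the $X^{j-4}$ norm, for $4\le j\le K$. Ellipticity on the sphere and the product inequalities give
\[
|\phi|_j\le C\big(|G|_j+|\phi_{,u}|_{j-1}+|\phi|_{j-1}+|f|_{j+d}(|\phi|_0+|G|_0)\big)
+C_f\kappa\big(|\phi|_j+|\partial_u^{2j}\phi|_0\big).
\]
Next, $|\phi_{,u}|_{j-1}+|\phi|_{j-1}\le\epsilon|\phi|_j+C_\epsilon(|\partial_u^j\phi|_0+|\phi|_0)$ for any $\epsilon>0$. Together with \eqref{time}, this bounds $\phi$ in $X^K$ as $\kappa\to0$, and the terms with $C_f\kappa$ disappear in the limit. A weak limit solves \eqref{R} with $\kappa=0$ and satisfies \eqref{tame}, after an increase of $d$.

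\subsection{Exact solutions}
We use the iteration of Nash and Moser \cite{M,SR}. Since \eqref{tame} is available only for a finite range of $j$, we give the details. All the estimates above persist when $d$ is increased, so we may take $d$ as large as we please. Put $K=24d$.

For $|f|_{2d},|\dot f|_{2d}\le\delta$ the product inequalities give
\begin{gather*}
|\cF(f)|_j\le C|f|_{j+d},\qquad |\cF'(f)\dot f|_d\le C|\dot f|_{2d},\\
|\cF(f+\dot f)-\cF(f)-\cF'(f)\dot f|_d\le C|\dot f|_{2d}^2 .
\end{gather*}
Let $S_R$ be the usual smoothing operators, conjugated by $e^{\gamma u}$. For $i\le j$ they satisfy $|S_R\psi|_j\le CR^{j-i}|\psi|_i$ and $|\psi-S_R\psi|_i\le CR^{i-j}|\psi|_j$.

Let $f_*$ be a decaying solution of \eqref{lin}, and take $\gamma$ so small that $f_*\in X^\infty$. Start from $f_0=\varepsilon f_*$, so that $|\cF(f_0)|_d\le C_0\varepsilon^2$. Define
\[
f_{n+1}=f_n+S_{R_n}\psi_n,\qquad R_0=(C_0\varepsilon^2)^{-1/(10d)},\qquad R_{n+1}=R_n^{3/2},
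\]
where $\psi_n$ solves $\cF'(f_n)\psi_n=-\cF(f_n)$ and obeys \eqref{tame}. Put $e_n=|\cF(f_n)|_d$ and $B_n=1+|f_n|_{K+2d}$. As long as the iterates and their increments are small in $X^{2d}$, we have $|\psi_n|_0\le Ce_n$ and $|\psi_n|_K\le CB_n$. Hence
\[
B_{n+1}\le CR_n^{2d}B_n,\qquad e_{n+1}\le CR_n^{4d}e_n^2+CR_n^{2d-K}B_n .
\]
For small $\varepsilon$ the bounds $B_n\le R_n^{6d}$ and $e_n\le R_n^{-10d}$ hold at $n=0$. They propagate, because
\[
B_{n+1}\le CR_n^{8d}\le R_n^{9d},\qquad e_{n+1}\le CR_n^{-16d}\le R_n^{-15d}.
\]
They also give $|f_{n+1}-f_n|_{2d}\le CR_n^{-8d}$. The sum of these increments is at most $C|\varepsilon|^{8/5}$, so the smallness requirement holds at every step. The limit satisfies
\be\label{sol}
\cF(f)=0,\qquad |f-\varepsilon f_*|_{2d}\le C|\varepsilon|^{8/5}.
\ee
Its news is $\varepsilon D^2f_{*,u}+O(|\varepsilon|^{8/5})$, with $D$ taken at $f=0$. This is nonzero for $f_*\ne0$ and small $\varepsilon\ne0$. Its twist is $-a\cos\vartheta+O(\varepsilon)$.

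\subsection{Solutions leaving the Kerr metric}\label{spast}
The system \eqref{sys} is invariant under $(u,\ell,\mu)\mapsto(-u,-\ell,-\mu)$. Let $m_0>0$, and apply this map to the solutions \eqref{sol} with parameters $(-m_0,-a)$. We obtain radiating solutions on $u\le0$ which tend exponentially to the Kerr metric $(m_0,a)$ as $u\to-\infty$.

Fix one of them, and a slab of unit length in which it radiates. Earlier slabs are arbitrarily close to the Kerr metric, while the news in the chosen slab is a fixed nonzero field. No Kerr metric has news in any frame. Time translates of this single solution therefore violate Lyapunov stability, even stability of the Kerr family as a whole.

Suppose that this solution could be continued, without zeros of $\mu$, to one satisfying \eqref{B} at late times. Its limit would have the form \eqref{boosted} with some mass $m_+>0$. By \eqref{A} and \eqref{mass}, $m_+^2=\cA^3=m_0^2$. The final energy would be $m_+v^0\ge m_0$. But the initial energy is $m_0$ and some of it has been radiated, so there is no such continuation.

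\section*{Summary}
\begin{tw}
A regular solution of \eqref{ee} with vanishing news either has $m+iM\equiv0$, or is a Kerr metric whose mass is nonzero and has the sign of $E$.\qed
\end{tw}

\begin{tw}\label{pconv}
There is an integer $d$ with the following property. Let a regular solution of \eqref{ee} on $t\ge0$ satisfy \eqref{B} with $k\ge d$. Then there are $m_0>0$, $a\in\mathbb R$, $\gamma>0$ and a Bondi frame in which
\[
\|\mu-m_0\|_{C^{k-d}([u,\infty)\times S_2)}+\|\ell-ia\,\eth\cos\vartheta\|_{C^{k-d}([u,\infty)\times S_2)}\le Ce^{-\gamma u}
\]
for large $u$. Thus $g$ converges exponentially to a single Kerr metric, uniformly on compact intervals of $r>0$. The final mass is given by $m_0^2=\cA^3$, with $\cA$ computed from \eqref{A} on any cut $u=\mathrm{const}$ on and after which $\mu\ne0$.\qed
\end{tw}

\begin{tw}\label{pex}
Let $m_0>0$, $a\in\mathbb R$ and $k\in\mathbb N$. Consider the linearization of \eqref{sys} at the Kerr metric $(m_0,a)$. Its solutions on $u\ge0$ which decay exponentially with all derivatives form an infinite-dimensional space. Each nonzero element of this space is the derivative at $\varepsilon=0$ of a family of exact regular vacuum metrics \eqref{g} of class $C^k$, defined for $u\ge0$ and $r>0$. For small $\varepsilon\ne0$ these metrics have nonzero news and converge exponentially to that Kerr metric. They are twisting if $a\ne0$.\qed
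\end{tw}

\begin{tw}\label{pinst}
For all $m_0>0$, $a\in\mathbb R$ and $k\in\mathbb N$ there are regular radiating $C^k$ solutions on $u\le0$ which converge exponentially to the Kerr metric $(m_0,a)$ as $u\to-\infty$. Hence no Kerr metric of positive mass is Lyapunov stable in the class \eqref{g}. These solutions have no continuation with $\mu\ne0$ that satisfies \eqref{B} at late times.\qed
\end{tw}

Proposition \ref{pconv} establishes the final state proposed in \cite{N}, and adds a rate and the value of the mass. Boundedness is assumed there, not derived. It is, however, necessary for the conclusion up to the fixed loss of derivatives, since convergence in $C^k$ to \eqref{kerr} with $m_0>0$ implies \eqref{B}. Proposition \ref{pex} shows that the hypothesis is met by radiating solutions with every value of the final spin. Proposition \ref{pinst} shows that closeness to the Kerr metric at one time cannot replace it.

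The instability concerns the equations \eqref{ee} on null infinity. It does not conflict with the stability of Kerr black holes in the Cauchy problem \cite{H}; already for $a=0$ the growing linear modes diverge on the future horizon \cite{DR}.

We have not determined the sharp decay rate. Nor have we shown that the solutions \eqref{sol} are $C^\infty$, because the smallness needed to control the factor $(w/\bar w)^j$ depends on $j$.

\end{document}
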